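\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbk}{\mathbb{K}}
\newcommand{\bl}{B\ell}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}

\title{Splittings of von Neumann rho--invariants in all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57N70}
\keywords{Knot, concordance, primary decomposition, von Neumann rho--invariant}

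\begin{document}

\begin{abstract}
We prove that if the connected sum of two knots with coprime Alexander polynomials is $(n.5)$--solvable, then both knots have vanishing Cochran--Orr--Teichner $\rho$--invariants of order $n$. For $n\ge2$, earlier results needed a further hypothesis, either on higher-order Blanchfield forms or on the solvability of the summands. More generally, for each $n$ we construct a subquotient of the Blanchfield form which is a concordance invariant, and which is nonzero whenever the $\rho$--invariants of order $n$ obstruct sliceness. As an application, the knots of Cochran, Orr and Teichner are not concordant to any connected sum of genus one knots. We also answer a question of S.-G.~Kim and T.~Kim on self-annihilating submodules in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Two knots in $S^3$ are \emph{concordant} when they cobound a locally flat annulus in $S^3\times[0,1]$, and a knot concordant to the unknot is \emph{slice}. Connected sum makes the concordance classes into an abelian group $\clc$, in which the inverse of $K$ is its reversed mirror image $-K$.

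Levine \cite{lev69} studied the algebraic concordance group by decomposing Seifert forms along the factors of the Alexander polynomial. He showed that if $\Delta_K$ and $\Delta_J$ are coprime and $K\#J$ is algebraically slice, then $K$ and $J$ are algebraically slice. The same statement with the word ``algebraically'' deleted is a conjecture \cite[Conjecture A]{kkk21}; see also \cite{cha21}. Evidence for it includes S.-G.~Kim's splitting theorem for Casson--Gordon invariants \cite{kim05} and the work of Cochran, Harvey and Leidy on iterated satellites \cite{chl11}.

Cochran, Orr and Teichner \cite{cot03} filtered $\clc$ by the subgroups $\clf_h$ of $(h)$--solvable knots, and defined a tower of obstructions which depends only on the $0$--surgery $M_K$. The tower starts with the rational Alexander module $\cla_0=\cla^K$. An element $x_0\in\cla_0$ determines a metabelian representation of $\pi_1(M_K)$, and with it a module $\cla_1(x_0)$ over a ring $\clr_1$. An element $x_1\in\cla_1(x_0)$ determines the next representation, and so on. Each module carries a Blanchfield form. The knot has \emph{vanishing $\rho$--invariants of order $n$} if there are self-annihilating submodules
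\[
P_0,\quad P_1(x_0),\quad\dots,\quad P_{n-1}(x_0,\dots,x_{n-2})
\]
such that the von Neumann $\rho$--invariant is zero whenever each $x_i$ is taken from $P_i$. All $(n.5)$--solvable knots, and so all slice knots, have this property.

Three splitting theorems are known for these obstructions. S.-G.~Kim and T.~Kim \cite{kk08} proved that vanishing of order $1$ passes from $K\#J$ to both summands when $\Delta_K$ and $\Delta_J$ are coprime. In \cite[Theorem 1.1]{kk14} they proved that vanishing of order $n$ passes from $K\#J$ to $K$ if $K\#J$ has \emph{splitting self-annihilating submodules of order $n-1$ for $K$}. This asks that every self-annihilating submodule be a direct sum, for a whole family of modules in each order up to $n-1$. Later M.~H.~Kim, S.-G.~Kim and T.~Kim \cite[Theorem 1.1]{kkk21} proved that $K$ has vanishing $\rho$--invariants of order $n$ if $\Delta_K$ and $\Delta_J$ are coprime, $K\#J$ is $(n.5)$--solvable, and $K$ is itself $(n)$--solvable. The last hypothesis is not known to follow from the others, even when $K\#J$ is slice.

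We remove both additional hypotheses. If $x_0=\dots=x_{i-1}=0$, then the $i$-th module of the tower is $\cla_0\otimes\clr_i$. We say that the $\rho$--invariants of order $n$ vanish \emph{coherently} if one can take $P_i(0,\dots,0)=P_0\otimes\clr_i$ for all $i<n$. This is again a condition on $M_K$ alone. It holds for all $(n.5)$--solvable knots (Proposition~\ref{prop:solvable}), and it is equivalent to vanishing when $\cla^K$ is cyclic (Corollary~\ref{cor:cyclic}).

\begin{thm}\label{thm:main}
Let $n\ge1$, and let $K$ and $J$ be knots with coprime Alexander polynomials. Then $K\#J$ has coherently vanishing $\rho$--invariants of order $n$ if and only if both $K$ and $J$ do.

In particular, if $K\#J$ is $(n.5)$--solvable, then $K$ and $J$ have vanishing $\rho$--invariants of order $n$. If $K\#J$ is slice, they have vanishing $\rho$--invariants of every order.
\end{thm}

We deduce this from a theorem which also applies when the polynomials have common factors. For a linking form $\clb$, we write $-\clb$ for the same module with the negated form.

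\begin{thm}\label{thm:core}
For each $n\ge1$ and each knot $K$ there is a nonsingular linking form $\clb_n(K)$ over $\bbq[t^{\pm1}]$, defined up to isometry, with the following properties.
\begin{enumerate}
\item $\clb_n(K)\cong U^\perp/U$ for a submodule $U\subset\cla^K$ with $U\subset U^\perp$.
\item $\clb_n(K)=0$ if and only if $K$ has coherently vanishing $\rho$--invariants of order $n$.
\item If $K\#J$ has coherently vanishing $\rho$--invariants of order $n$, then $\clb_n(K)\cong-\clb_n(J)$. Moreover, $\clb_n(K)$ depends only on the class of $K$ in $\clc/\clf_{n.5}$.
\item If $\Delta_K$ and $\Delta_J$ are coprime, then $\clb_n(K\#J)\cong\clb_n(K)\oplus\clb_n(J)$.
\end{enumerate}
\end{thm}

Thus the order of $\clb_n(K)$ divides the Alexander polynomial of every knot concordant to $K$. The following consequence does not require the polynomials to be pairwise coprime. It is the counterpart for $\rho$--invariants of the injectivity statement in Cha's right primary decomposition \cite{cha21}.

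\begin{cor}\label{cor:gcd}
If $K_1,\dots,K_r$ represent the same class in $\clc/\clf_{n.5}$ and $\gcd(\Delta_{K_1},\dots,\Delta_{K_r})=1$, then every $K_j$ has vanishing $\rho$--invariants of order $n$.
\end{cor}

We also treat the setting of \cite{kk14}, where vanishing for $K\#J$ is not assumed to be coherent. Call an irreducible factor $p$ of $\Delta_K$ \emph{resonant} if some root of $p$, multiplied by a root of unity, is a root of $\Delta_J$. The \emph{resonant part} of $\cla^K$ is the sum of its $p$--primary components over all resonant $p$.

\begin{thm}\label{thm:literal}
Let $n\ge1$, and suppose that $K\#J$ has vanishing $\rho$--invariants of order $n$. Then so do both $K$ and $J$, in each of the following cases.
\begin{enumerate}
\item $\Delta_K$ and $\Delta_J$ are coprime, and the resonant part of $\cla^K$ is cyclic (for instance, zero).
\item $K\#J$ has splitting self-annihilating submodules of order $1$ for $K$.
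\end{enumerate}
\end{thm}

For $n\ge 2$, case (2) contains \cite[Theorem 1.1]{kk14}: order $1$ replaces order $n-1$, and the conclusion covers both knots. Two questions are left open. We do not know whether the cyclicity in case (1) can be dropped for $n\ge2$ without assuming coherence. We also do not prove the conjecture above, since our results concern obstructions and do not produce slice disks.

As an application, let $K$ be one of the $(2)$--solvable knots of \cite{cot03,cot04}. It was shown in \cite{kk14} that $K$ is not concordant to a genus one knot, and in \cite{kkk21} that it is not concordant to a knot with Alexander polynomial coprime to $\Delta_K$. We show in Theorem~\ref{thm:cot} that $K$ lies outside the subgroup of $\clc$ generated by all knots with square-free Alexander polynomial. The introduction of \cite{kk14} asks whether coprimeness implies splitting of self-annihilating submodules in all orders. We show in Theorem~\ref{thm:nonsplit} that it does not.

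Our method is to cancel self-annihilating submodules instead of splitting them. The model is Gilmer's Witt group of Seifert forms equipped with Casson--Gordon invariants \cite{gil83}, which we imitate at every level of the tower. A different algebraic group, encoding the metabelian level, was constructed by Powell \cite{pow12}. The form $\clb_n(K)$ is an analogue of the anisotropic representative of a Witt class. From \cite{kk08,kk14,kkk21} we take the idea of using representations that are abelian on one summand. The new step is a downward induction along the abelian representations (Lemma~\ref{lem:key}), which makes a solution for that summand unnecessary.

Section~\ref{sec:prelim} collects the background, Section~\ref{sec:vanishing} contains the proofs of the results above, and Section~\ref{sec:examples} contains the examples. Manifolds are compact and oriented, and modules are right modules.

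\section{Preliminaries}\label{sec:prelim}

Apart from Subsection~\ref{subsec:null}, the material in this section is standard or comes from \cite{cot03}.

\subsection{Filtration of the knot concordance group}
Let $W$ be a spin $4$--manifold with $\partial W=M_K$ and $H_1(M_K)\xrightarrow{\cong}H_1(W)$. Let $W^{(k)}$ be its cover corresponding to the $k$-th derived subgroup of $\pi_1(W)$. A \emph{$(k)$--Lagrangian} is a submodule of $H_2(W^{(k)})$ on which the equivariant intersection and self-intersection forms vanish, and which maps onto a Lagrangian of $H_2(W)$. One calls $W$ an \emph{$(n)$--solution} if it has two dual $(n)$--Lagrangians, and an \emph{$(n.5)$--solution} if it has an $(n+1)$--Lagrangian with a dual $(n)$--Lagrangian \cite[Definition 1.2]{cot03}. The knots admitting an $(h)$--solution form the subgroup $\clf_h$. Slice knots lie in every $\clf_h$. We use solutions only through Theorem~\ref{thm:cot-solution}.

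\subsection{Rationally universal groups and higher-order invariants}
Put $\G_0=\langle t\rangle\cong\bbz$. Given $\G_i$, let $\clk_i$ be the skew field of fractions of $\bbq\G_i$, and put
\[
\clr_i=\bbq\G_i\,(\bbq[\G_i,\G_i]-\{0\})^{-1},\qquad D_i=\clk_i/\clr_i,\qquad \G_{i+1}=D_i\rtimes\G_i .
\]
The ring $\clr_i$ is a skew Laurent polynomial ring $\bbk_i[t^{\pm1}]$ over the skew field of fractions $\bbk_i$ of $\bbq[\G_i,\G_i]$, so it is a left and right principal ideal domain \cite[Corollary 3.3]{cot03}. We write $\Lambda=\clr_0=\bbq[t^{\pm1}]$. The module $D_i$ is divisible, hence injective. Since $D_i(t-1)=D_i$ for all $i$, the commutator subgroup of $\G_i$ is the kernel of the projection $\G_i\to\G_0$.

Let $Y$ be a connected space with $H_1(Y)$ infinite cyclic, generated by a meridian. A \emph{coefficient system of level $i$} on $Y$ is a homomorphism $\phi\colon\pi_1(Y)\to\G_i$ whose projection to $\G_0$ is the abelianization $\e_0$. We regard it as a principal $\G_i$--bundle, so that base points and conjugations can be ignored. The composite of $\e_0$ with the inclusion $\G_0\subset\G_i$ is denoted by $\e_i$. The lifts of $\phi$ to level $i+1$ are classified, naturally in $Y$, by
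\begin{equation}\label{eq:uct}
H^1(Y;D_i)=\Hom_{\clr_i}(H_1(Y;\clr_i),D_i),
\end{equation}
where the equality holds because $D_i$ is injective.

\begin{thm}[{\cite[Proposition 2.11, Theorems 2.13 and 3.5]{cot03}}]\label{thm:bl}
Let $\phi$ be a coefficient system of level $i$ on $M_K$. Then $H_*(M_K;\clk_i)=0$, so $\cla(K,\phi)=H_1(M_K;\clr_i)$ is finite dimensional over $\bbk_i$. Poincar\'e duality and the Bockstein homomorphism give a bijection $\cla(K,\phi)\to H^1(M_K;D_i)$. Under \eqref{eq:uct} it is $x\mapsto\bl(x,-)$, where $\bl$ is a nonsingular hermitian linking form with values in $D_i$.
\end{thm}

Our convention is $\bl(xr,ys)=\bar r\,\bl(x,y)\,s$. The lift of $\phi$ corresponding to $x\in\cla(K,\phi)$ is denoted by $\phi_x$. Note that $(\e_i)_x=\e_{i+1}$ for $x=0$, and that $\cla^K=\cla(K,\e_0)$.

For a submodule $N$ of a nonsingular linking form $\cla$ over $\clr_i$, we have $\dim N+\dim N^\perp=\dim\cla$, with dimensions taken over $\bbk_i$. Hence $N^{\perp\perp}=N$, and $\perp$ interchanges sums and intersections. We call $N$ \emph{isotropic} if $N\subset N^\perp$ and \emph{self-annihilating} if $N=N^\perp$.

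\begin{lem}\label{lem:linear}
\begin{enumerate}
\item Let $N$ be self-annihilating in an orthogonal sum $\cla\oplus\cla'$. For a submodule $Q\subset\cla$ put
\[
N(Q)=\{y\in\cla'\mid (x,y)\in N\text{ for some }x\in Q\}.
\]
Then $N(Q)^\perp=N(Q^\perp)$.
\item If $P$ is self-annihilating and $S$ is isotropic, then $(P\cap S^\perp)+S$ is self-annihilating.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element $y$ lies in $N(Q)^\perp$ exactly when $(0,y)$ lies in
\[
\bigl(N\cap(Q\oplus\cla')\bigr)^\perp=N+(Q^\perp\oplus0),
\]
that is, when $y\in N(Q^\perp)$.

(2) The annihilator is $(P+S)\cap S^\perp$. This equals $(P\cap S^\perp)+S$ since $S\subset S^\perp$.
\end{proof}

By an \emph{embedding} we mean an injective homomorphism $\iota\colon\G_j\to\G_k$ that commutes with the projections to $\G_0$. It induces inclusions $\bbk_j\subset\bbk_k$, $\clr_j\subset\clr_k$ and $\clk_j\subset\clk_k$. Since $\clr_k=\bbk_k[\iota(t)^{\pm1}]$, a left or right basis of $\bbk_k$ over $\bbk_j$ is also one of $\clr_k$ over $\clr_j$. So $\clr_k$ is flat over $\clr_j$. Taking a basis that contains $1$, we see that the induced map $\kappa\colon D_j\to D_k$ is injective. Flatness and the naturality of the maps in Theorem~\ref{thm:bl} give
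\begin{equation}\label{eq:base}
\cla(K,\iota\phi)=\cla(K,\phi)\otimes_{\clr_j}\clr_k,\qquad
\bl(x\otimes r,y\otimes s)=\bar r\,\kappa(\bl(x,y))\,s
\end{equation}
(compare \cite[Theorem 2.6]{kk14}). By counting dimensions, $(U\otimes\clr_k)^\perp=U^\perp\otimes\clr_k$ for every submodule $U$.

For a $\Lambda$--module $U$ we abbreviate $U_{(i)}=U\otimes_\Lambda\clr_i$. Thus $\cla(K,\e_i)=\cla^K_{(i)}$.

\subsection{Obstructions to solvability}
Let $\rho(K,\phi)$ denote the von Neumann $\rho$--invariant of $(M_K,\phi)$. We use three standard properties; see \cite[Section 5]{cot03} and \cite[Section 2]{cot04}.
\begin{itemize}
\item[(R1)] If a coefficient system is defined on a $4$--manifold, then the sum of the $\rho$--invariants of the boundary components is the $L^2$--signature minus the ordinary signature.
\item[(R2)] $\rho(K,\iota\phi)=\rho(K,\phi)$ for every injective homomorphism $\iota$.
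\item[(R3)] If $\cla^K$ has a self-annihilating submodule, then $\rho(K,\e_i)=0$ for all $i$.
\end{itemize}
For (R3), such a knot is algebraically slice \cite{kea75}, and $\rho(K,\e_0)$ is the integral of its Levine--Tristram signature function.

\begin{thm}[{\cite[Theorems 3.6, 4.2 and 4.4]{cot03}}]\label{thm:cot-solution}
Let $W$ be an $(n.5)$--solution for $K$, and let $\psi$ be a coefficient system of level $i\le n$ on $W$, with restriction $\phi$ to $M_K$. Then $\rho(K,\phi)=0$. If $i<n$, the kernel $P_\psi$ of $\cla(K,\phi)\to H_1(W;\clr_i)$ is self-annihilating, and $\phi_x$ extends to a lift of $\psi$ for every $x\in P_\psi$.
\end{thm}

\subsection{Null sums and coherent vanishing}\label{subsec:null}
We restate the vanishing condition recursively, and for several knots at once. A \emph{sum of level $i$} is a finite formal sum $X=\sum_a s_a(K_a,\phi_a)$, where $s_a=\pm1$ and each $\phi_a$ has level $i$. The order of the terms is immaterial, but no terms are cancelled. Put
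\[
\rho(X)=\sum_a s_a\,\rho(K_a,\phi_a),\qquad \cla(X)=\bigoplus_a\cla(K_a,\phi_a),
\]
and give $\cla(X)$ the form $\bigoplus_a s_a\bl$. An element $x=(x_a)\in\cla(X)$ determines the sum $X_x=\sum_a s_a(K_a,(\phi_a)_{x_a})$ of level $i+1$.

\begin{defn}
A sum $X$ is \emph{$0$--null} if $\rho(X)=0$. For $m\ge1$, it is \emph{$m$--null via $P$} if $P\subset\cla(X)$ is self-annihilating and $X_x$ is $(m-1)$--null for all $x\in P$. It is \emph{$m$--null} if such a $P$ exists.
\end{defn}

Taking $x=0$ and using (R2), we see that a $1$--null sum is $0$--null. By induction, a sum which is $m$--null via $P$ is $m'$--null via $P$ for $1\le m'\le m$. It follows that $K$ has vanishing $\rho$--invariants of order $n$, in the sense of \cite[Definition 2.8]{kk14}, exactly when $(K,\e_0)$ is $n$--null.

\begin{defn}
A knot $K$ has \emph{coherently vanishing $\rho$--invariants of order $n$} if there is a submodule $P\subset\cla^K$ such that $(K,\e_i)$ is $(n-i)$--null via $P_{(i)}$ for all $0\le i<n$.
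\end{defn}

The case $i=0$ shows that coherent vanishing implies vanishing.

\begin{prop}\label{prop:solvable}
An $(n.5)$--solvable knot has coherently vanishing $\rho$--invariants of order $n$.
\end{prop}

\begin{proof}
Let $W$ be an $(n.5)$--solution, and let $\psi$ be a coefficient system of level $i\le n$ on $W$. By Theorem~\ref{thm:cot-solution} and downward induction on $i$, the pair $(K,\psi|_{M_K})$ is $(n-i)$--null, and is so via $P_\psi$ if $i<n$. By flatness, $P_{\e_i}=(P_{\e_0})_{(i)}$.
\end{proof}

\section{Vanishing of $\rho$--invariants}\label{sec:vanishing}

\subsection{Cancellation and additivity}

\begin{lem}\label{lem:cancel}
Let $X$ and $Y$ be sums of the same level, and let $m\ge0$.
\begin{enumerate}
\item $X-X$ is $m$--null.
\item If $X$ and $Y$ are $m$--null, then so are $-X$ and $X+Y$.
\item If $X$ and $X+Y$ are $m$--null, then so is $Y$.
\end{enumerate}
\end{lem}

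\begin{proof}
We induct on $m$, for all levels at once. The case $m=0$ is clear, so let $m\ge1$. For (1) use the diagonal of $\cla(X)\oplus\cla(X)$. For (2) use the given submodule for $-X$, and the direct sum of the given submodules for $X+Y$.

For (3), let $X$ be $m$--null via $Q$ and let $X+Y$ be $m$--null via $N$. By Lemma~\ref{lem:linear}(1), $N(Q)$ is self-annihilating in $\cla(Y)$. Given $y\in N(Q)$, choose $x\in Q$ with $(x,y)\in N$. Then $X_x$ and $X_x+Y_y$ are $(m-1)$--null, so $Y_y$ is $(m-1)$--null by induction.
\end{proof}

Declare two sums $X$ and $Y$ of level $i$ to be equivalent if $X-Y$ is $m$--null. This is an equivalence relation. For transitivity, if $X-Y$ and $Y-Z$ are $m$--null, then so is $(Y-Y)+(X-Z)$, and Lemma~\ref{lem:cancel}(3) applies. The classes form an abelian group $\clw_i^m$, in which $[X]=0$ if and only if $X$ is $m$--null. We write $[K,\phi]$ for the class of $(K,\phi)$.

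Now let $L=K\#J$. We use the standard cobordism $C$ of \cite[Section 4]{cot04}. It is obtained from $(M_K\sqcup M_J)\times[0,1]$ by attaching $S^1\times D^2\times[0,1]$ along neighborhoods of the two meridians. Its boundary is $M_L\sqcup-M_K\sqcup-M_J$, and it is homotopy equivalent to the union of $M_K$ and $M_J$ along a meridian. Let $j_L$, $j_K$ and $j_J$ be the maps induced on twisted first homology by the inclusions into $C$.

With coefficients $\e_0$, the map $j_K+j_J$ is an isomorphism by the Mayer--Vietoris sequence. So is $j_L$, because $\pi_1(C)$ is the quotient of $\pi_1(M_L)$ by a longitude of $J$ \cite[Lemma 3.1]{kk14}, which lies in the second derived subgroup. These isomorphisms give the usual orthogonal decomposition $\cla^L=\cla^K\oplus\cla^J$, and hence $\cla^L_{(i)}=\cla^K_{(i)}\oplus\cla^J_{(i)}$.

\begin{prop}\label{prop:additive}
For all $i,m\ge0$, $x\in\cla^K_{(i)}$ and $y\in\cla^J_{(i)}$, we have
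\[
[L,(\e_i)_{(x,y)}]=[K,(\e_i)_x]+[J,(\e_i)_y]\quad\text{in }\clw_{i+1}^m .
\]
\end{prop}

\begin{proof}
Let $\psi$ be any coefficient system on $C$, say of level $k$. Let
\[
X^\psi=(L,\psi)-(K,\psi)-(J,\psi)
\]
be the sum formed by its restrictions. The $\clk_k$--homology of $M_K$, of $M_J$ and of a meridian vanishes, so $H_*(C;\clk_k)=0$. Hence the $L^2$--signature of $C$ is zero. The ordinary signature is zero because $H_2(\partial C)\to H_2(C)$ is onto. Thus $\rho(X^\psi)=0$ by (R1); compare \cite[Lemma 4.2]{cot04}.

Put
\[
N=\{(z,x,y)\in\cla(X^\psi)\mid j_Lz=j_Kx+j_Jy\}.
\]
An element $w=(z,x,y)$ of $\cla(X^\psi)$ determines a class
\[
\xi_w=(\bl(z,-),\bl(x,-),\bl(y,-))\in H^1(\partial C;D_k).
\]
We determine in two ways when $\xi_w$ extends over $C$.

First, since $C$ is $\clk_k$--acyclic, the Bockstein homomorphism and Poincar\'e duality identify $H^1(C;D_k)$ with $H_2(C,\partial C;\clr_k)$. Up to sign, they carry restriction to $\partial C$ to the boundary map $H_2(C,\partial C;\clr_k)\to H_1(\partial C;\clr_k)$. With the boundary orientation, $\xi_w$ corresponds to $(z,-x,-y)$. By exactness, $\xi_w$ extends if and only if $w\in N$.

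Second, by \eqref{eq:uct} and the injectivity of $D_k$, the class $\xi_w$ extends if and only if it vanishes on the kernel of $H_1(\partial C;\clr_k)\to H_1(C;\clr_k)$. This kernel consists of the elements $(z',-x',-y')$ with $(z',x',y')\in N$. So $\xi_w$ extends if and only if $w\in N^\perp$.

Therefore $N=N^\perp$, and for every $w\in N$ there is a lift $\psi'$ of $\psi$ on $C$ with $(X^\psi)_w=X^{\psi'}$. By induction on $m$, every $X^\psi$ is $m$--null for every $m$. Finally take $\psi=\e_i$. Then $w=((x,y),x,y)$ lies in $N$, so $(X^{\e_i})_w$ is $m$--null, which is the assertion.
\end{proof}

\subsection{Splitting of von Neumann $\rho$--invariants}
Fix $n\ge1$. For a knot $K$ and $0\le i<n$, define a function (not in general a homomorphism)
\[
f_i^K\colon\cla^K_{(i)}\longrightarrow\clw_{i+1}^{\,n-i-1},\qquad f_i^K(x)=[K,(\e_i)_x].
\]
The $\rho$--invariants of order $n$ of $K$ vanish coherently exactly when there is a self-annihilating $P\subset\cla^K$ such that each $f_i^K$ is zero on $P_{(i)}$. By Proposition~\ref{prop:additive},
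\begin{equation}\label{eq:add}
f_i^{K\#J}(x,y)=f_i^K(x)+f_i^J(y).
\end{equation}

\begin{defn}
An isotropic submodule $U\subset\cla^K$ is \emph{negligible} if
\[
f_i^K(x+u)=f_i^K(x)\qquad\text{for all } 0\le i<n,\ x\in(U^\perp)_{(i)},\ u\in U_{(i)} .
\]
\end{defn}

The zero submodule is negligible, so maximal negligible submodules exist. A self-annihilating $P$ is negligible precisely when each $f_i^K$ is constant on $P_{(i)}$. The next lemma says that these constants must be zero.

\begin{lem}\label{lem:key}
If $P\subset\cla^K$ is self-annihilating and negligible, then $f_i^K$ is zero on $P_{(i)}$ for all $0\le i<n$.
\end{lem}

\begin{proof}
It suffices to prove $f_i^K(0)=0$, which we do by downward induction on $i$. We have $f_{n-1}^K(0)=[K,\e_n]\in\clw_n^0$, and this is zero by (R3). Suppose that $f_i^K(0)=0$ for some $i\ge1$. Then $f_i^K$ is zero on the self-annihilating submodule $P_{(i)}$, so $(K,\e_i)$ is $(n-i)$--null. Hence $f_{i-1}^K(0)=[K,\e_i]$ is zero in $\clw_i^{\,n-i}$.
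\end{proof}

\begin{prop}\label{prop:unique}
Suppose that $K\#J$ has coherently vanishing $\rho$--invariants of order $n$. Let $U\subset\cla^K$ and $V\subset\cla^J$ be maximal negligible submodules. Then $U^\perp/U\cong-(V^\perp/V)$.
\end{prop}

\begin{proof}
By \eqref{eq:add}, there is a self-annihilating $P\subset\cla^K\oplus\cla^J$ such that
\begin{equation}\label{eq:graph}
f_i^K(x)+f_i^J(y)=0\qquad\text{for all } 0\le i<n\text{ and }(x,y)\in P_{(i)} .
\end{equation}
Put $S=U\oplus V$. The submodule $(P\cap S^\perp)+S$ is self-annihilating by Lemma~\ref{lem:linear}(2). It also satisfies \eqref{eq:graph}, because $U$ and $V$ are negligible. Replacing $P$ by it, we may assume that $S\subset P$.

Let $U'=\{x\mid(x,0)\in P\}$, an isotropic submodule containing $U$. By Lemma~\ref{lem:linear}(1), applied to the zero submodule of $\cla^J$, the projection of $P$ to $\cla^K$ is $U'^\perp$. Let $x\in(U'^\perp)_{(i)}$ and $u\in U'_{(i)}$, and choose $y$ with $(x,y)\in P_{(i)}$. Then $(x+u,y)\in P_{(i)}$ as well, and \eqref{eq:graph} gives
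\[
f_i^K(x+u)=-f_i^J(y)=f_i^K(x).
\]
So $U'$ is negligible, and $U'=U$ by maximality. In the same way $\{y\mid(0,y)\in P\}=V$, and $P$ projects onto $V^\perp$. Hence $P/S$ is the graph of an isomorphism $U^\perp/U\to V^\perp/V$. Since $P$ is isotropic, this isomorphism reverses the sign of the form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Define $\clb_n(K)=U^\perp/U$, where $U$ is a maximal negligible submodule of $\cla^K$. The knot $K\#-K$ is slice, so Propositions~\ref{prop:solvable} and~\ref{prop:unique} apply to it. Keeping the submodule for $-K$ fixed, we see that the isometry class of $U^\perp/U$ does not depend on $U$. Property (1) holds by construction.

If $\clb_n(K)=0$, then $U$ is self-annihilating, and Lemma~\ref{lem:key} gives coherent vanishing. Conversely, a submodule that exhibits coherent vanishing is negligible and self-annihilating. It is therefore maximal, and $\clb_n(K)=0$. This proves (2).

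The first statement of (3) is Proposition~\ref{prop:unique}. If $K\#-K'$ is $(n.5)$--solvable, apply that statement to $K\#-K'$ and to $K'\#-K'$, using Proposition~\ref{prop:solvable}. We obtain $\clb_n(K)\cong-\clb_n(-K')\cong\clb_n(K')$.

For (4), coprimeness implies that every submodule of $\cla^K\oplus\cla^J$ has the form $U\oplus V$, with annihilator $U^\perp\oplus V^\perp$. If $U$ and $V$ are negligible, then so is $U\oplus V$, by \eqref{eq:add}. Conversely, if $U\oplus V$ is negligible, then
\[
f_i^K(x+u)+f_i^J(0)=f_i^K(x)+f_i^J(0)
\]
for $x\in(U^\perp)_{(i)}$ and $u\in U_{(i)}$. So $U$ is negligible, and similarly so is $V$. Thus $U\oplus V$ is maximal negligible exactly when both $U$ and $V$ are.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:gcd}]
The equivalence in Theorem~\ref{thm:main} follows from (2) and (4) of Theorem~\ref{thm:core}. The remaining statements follow from Proposition~\ref{prop:solvable}. In the corollary, the forms $\clb_n(K_j)$ are all isometric by (3). Their common order divides every $\Delta_{K_j}$ by (1). So they are zero, and (2) applies.
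\end{proof}

\subsection{Splitting without coherence}
To prove Theorem~\ref{thm:literal} we need to move null pairs from one level to another. The first lemma was proved for $j=1$ in \cite[Proposition 4.2 and Corollary 4.3]{kk14}.

\begin{lem}\label{lem:simple}
For $j\ge1$ the ring $\clr_j$ is simple, and every finitely generated torsion $\clr_j$--module is cyclic.
\end{lem}

\begin{proof}
Write $\G_j=D\rtimes G$ with $D=D_{j-1}$ and $G=\G_{j-1}$. The action of $G$ on $D$ is faithful, since $D(g-1)=D\ne0$ for $g\neq1$. A nonzero two-sided ideal of $\clr_j$ contains a nonzero element $b=\sum_{k\in G}b_kk$ with all $b_k$ in the commutative domain $\bbq D$. Choose $b$ with as few nonzero terms as possible. Suppose that $b_g$ and $b_h$ are nonzero with $g\ne h$, and choose $d\in D$ with $gdg^{-1}\ne hdh^{-1}$. Then
\[
bd-(gdg^{-1})b=\sum_k b_k\,(kdk^{-1}-gdg^{-1})\,k
\]
is a nonzero element of the ideal with fewer terms, a contradiction. So $b=b_gg$, which is a unit of $\clr_j$.

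For the second statement we induct on the length of the module $N$. Let $S\subset N$ be a simple submodule, and let $x\in N$ map to a generator of $N/S$. Choose $r\neq0$ with $xr=0$. The annihilator of $S$ is a proper two-sided ideal, hence zero, so $sr\ne0$ for some $s\in S$. Then $(x+s)\clr_j$ contains $sr$, hence contains $S$, and so equals $N$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $\phi$ be a coefficient system of level $j\ge0$ on $M_K$, and let $\iota\colon\G_j\to\G_k$ be an embedding. Let $U\subset\cla(K,\phi)$ be a submodule all of whose submodules are cyclic. For every $z\in U\otimes\clr_k$ there are $u\in U$ and an embedding $\iota'\colon\G_{j+1}\to\G_{k+1}$ such that $(\iota\phi)_z=\iota'\circ\phi_u$.
\end{lem}

\begin{proof}
Put $\cla=\cla(K,\phi)$, and define an $\clr_j$--linear map $h\colon\cla\to D_k$ by $h(y)=\bl(z,y\otimes1)$. By \eqref{eq:base} its kernel contains $U^\perp$. So $(\ker h)^\perp$ is contained in $U$, and is generated by a single element $u$. The map $h_u=\bl(u,-)\colon\cla\to D_j$ has kernel $(u\clr_j)^\perp=\ker h$. As $\kappa$ is injective, there is an $\clr_j$--isomorphism $\theta\colon\kappa h_u(\cla)\to h(\cla)$ with $\theta\kappa h_u=h$.

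We claim that $\theta$ extends to an $\clr_j$--automorphism $\Theta$ of $D_k$. Over $\clr_j$ the module $D_k$ is divisible, hence injective. It therefore contains injective hulls $E$ and $E'$ of the source and target of $\theta$ as direct summands, and $\theta$ extends to an isomorphism $E\to E'$. Since $\cla$ has finite length, $E$ is a finite direct sum of indecomposable injective modules. These have local endomorphism rings, and a module with local endomorphism ring can be cancelled from direct sums \cite{eva73}. So complements of $E$ and $E'$ in $D_k$ are isomorphic, which proves the claim.

Define $\iota'(d,g)=(\Theta\kappa(d),\iota(g))$ for $(d,g)\in D_j\rtimes\G_j$. This is an embedding. Both $\iota'\circ\phi_u$ and $(\iota\phi)_z$ are lifts of $\iota\phi$. Their classes in $H^1(M_K;D_k)=\Hom_{\clr_j}(\cla,D_k)$ are $\Theta\kappa h_u$ and $h$, which are equal.
\end{proof}

\begin{prop}\label{prop:shift}
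Let $j\ge1$, let $\phi$ have level $j$, and let $\iota\colon\G_j\to\G_k$ be an embedding. If $(K,\phi)$ is $m$--null, then so is $(K,\iota\phi)$.
\end{prop}

\begin{proof}
We induct on $m$, the case $m=0$ being (R2). Let $(K,\phi)$ be $m$--null via $P$. By Lemmas~\ref{lem:simple} and~\ref{lem:transfer}, for each $z\in P\otimes\clr_k$ we have $(\iota\phi)_z=\iota'\circ\phi_u$ with $u\in P$. Since $(K,\phi_u)$ is $(m-1)$--null, so is $(K,(\iota\phi)_z)$ by induction. Thus $(K,\iota\phi)$ is $m$--null via $P\otimes\clr_k$.
\end{proof}

\begin{cor}\label{cor:cyclic}
Suppose that $(K,\e_0)$ is $m$--null via $P$, and let $U\subset P$ be a cyclic submodule. Then $(K,(\e_i)_x)$ is $(m-1)$--null for all $i\ge0$ and $x\in U_{(i)}$. In particular, vanishing and coherent vanishing are equivalent for knots with cyclic Alexander module.
\end{cor}

\begin{proof}
Submodules of a cyclic $\Lambda$--module are cyclic. So Lemma~\ref{lem:transfer} gives $(\e_i)_x=\iota'\circ(\e_0)_u$ for some $u\in U$. The pair $(K,(\e_0)_u)$ has level $1$ and is $(m-1)$--null, so Proposition~\ref{prop:shift} applies. For the last statement take $U=P$.
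\end{proof}

\begin{lem}\label{lem:resonance}
Let $E$ and $E'$ be finitely generated torsion $\Lambda$--modules. Suppose that no eigenvalue of $t$ on $E$ is a root of unity times an eigenvalue of $t$ on $E'$. Then every submodule of $E_{(1)}\oplus E'_{(1)}$ is the sum of its intersections with the two summands.
\end{lem}

\begin{proof}
Suppose that a submodule is not. Its quotient by the sum of the two intersections is then a nonzero subquotient of both $E_{(1)}$ and $E'_{(1)}$. Let $F$ be a number field containing all the eigenvalues. The ring $\mathbb L=F\otimes_\bbq\bbk_1$ is the field of fractions of the group ring $F[D_0]$. Put $R=F\otimes_\bbq\clr_1=\mathbb L[t^{\pm1}]$, and let $\alpha(a)=t^{-1}at$ for $a\in\mathbb L$.

Triangularizing $t$ over $F$ shows that the composition factors of $F\otimes E_{(1)}$ are the one-dimensional modules $R/(t-\lambda)R$, where $\lambda$ is an eigenvalue on $E$. The same holds for $E'$. Hence
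\[
R/(t-\lambda)R\cong R/(t-\lambda')R
\]
for some eigenvalues $\lambda$ on $E$ and $\lambda'$ on $E'$. The isomorphism sends the class of $1$ to the class of some $a\in\mathbb L^\times$, and then $\lambda'\alpha(a)=\lambda a$.

Every absolute value of $F$ extends to a positive multiplicative function on $F[D_0]-\{0\}$ that is invariant under automorphisms of $D_0$. In the nonarchimedean case take the maximum of the absolute values of the coefficients. In the archimedean case take the Mahler measure. These functions extend to $\alpha$--invariant homomorphisms on $\mathbb L^\times$. So $\lambda/\lambda'=\alpha(a)/a$ has absolute value $1$ at every place of $F$. By Kronecker's theorem it is a root of unity, a contradiction.
\end{proof}

The hypothesis in Theorem~\ref{thm:literal}(2) is defined in \cite[Definition 3.3]{kk14}. We need only the following part of it.
\begin{itemize}
\item[($*$)] Every self-annihilating submodule of $\cla^K\oplus\cla^J$ is a direct sum of self-annihilating submodules of the two summands. If one exists, then the same is true for $\cla^K_{(1)}\oplus\cla^J_{(1)}$.
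\end{itemize}
The second sentence is the case $x_0=0$ of that definition.

\begin{proof}[Proof of Theorem~\ref{thm:literal}]
Let $L=K\#J$, and let $(L,\e_0)$ be $n$--null via $P$. In either case of the theorem, $P=P^K\oplus P^J$ with both summands self-annihilating.

We first show that for every self-annihilating $N\subset\cla^K_{(1)}\oplus\cla^J_{(1)}$ there is a cyclic submodule $U\subset P^K$ such that $N(U_{(1)})$ is self-annihilating in $\cla^J_{(1)}$. In case (2), take $U=0$ and use $(*)$.

In case (1), write $\cla^K=B\oplus B'$, where $B$ is the resonant part and $B'$ is the sum of the other primary components. The set of resonant factors is closed under $t\mapsto t^{-1}$, so $B$ and $B'$ are orthogonal. Put $U=P^K\cap B$. It is cyclic, and $U^\perp=U\oplus B'$. By Galois conjugation, every root of a resonant factor is a root of unity times a root of $\Delta_J$. So Lemma~\ref{lem:resonance} applies to $B'$ and $B\oplus\cla^J$. Therefore, if $(u+b',y)\in N$ with $u\in U_{(1)}$ and $b'\in B'_{(1)}$, then $(u,y)\in N$. Together with Lemma~\ref{lem:linear}(1), this gives
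\[
N(U_{(1)})^\perp=N\bigl((U\oplus B')_{(1)}\bigr)=N(U_{(1)}).
\]

We now prove, by induction on $m=1,\dots,n$, that $(K,\e_0)$ and $(J,\e_0)$ are $m$--null via $P^K$ and $P^J$ respectively. By Proposition~\ref{prop:additive},
\[
[K,(\e_0)_x]+[J,(\e_0)_y]=0\quad\text{in }\clw_1^{m-1}\qquad\text{for all }x\in P^K,\ y\in P^J.
\]
It is therefore enough to prove that $[J,\e_1]=0$ in $\clw_1^{m-1}$. Indeed, setting $y=0$ then shows that the first term is zero for every $x$, and hence the second is zero for every $y$.

For $m=1$ this follows from (R3). Let $m\ge2$. Since $0\in P$, the pair $(L,\e_1)$ is $(m-1)$--null via some $N$. Choose $U$ as above. Given $y\in N(U_{(1)})$, choose $x\in U_{(1)}$ with $(x,y)\in N$. By Proposition~\ref{prop:additive},
\[
[K,(\e_1)_x]+[J,(\e_1)_y]=0\quad\text{in }\clw_2^{m-2}.
\]
By induction $(K,\e_0)$ is $(m-1)$--null via $P^K$, so the first term is zero by Corollary~\ref{cor:cyclic}. Hence the second term is zero, and $(J,\e_1)$ is $(m-1)$--null via $N(U_{(1)})$.
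\end{proof}

\section{Examples}\label{sec:examples}

Let $p=t^2-3t+1$, and let $K$ be one of the knots in \cite{cot03,cot04} that are $(2)$--solvable but not $(2.5)$--solvable. We use two known facts: $\cla^K\cong\Lambda/(p^2)$, and $K$ does not have vanishing $\rho$--invariants of order $2$. See \cite[Lemma 4.1]{kk14} and \cite[Section 1]{kkk21}.

In \cite{cot03,kk14} the second fact is computed with $D_0$ cut down to a $p$--primary submodule. To work in that setting, compose each lift of $\e_0$ with the projection of $D_0$ onto its $p$--primary part, and build the higher groups from there. The proof of Theorem~\ref{thm:core} is unchanged.

\begin{thm}\label{thm:cot}
If $K'$ is concordant to $K$, or more generally has the same class in $\clc/\clf_{2.5}$, then $\Lambda/(p^2)$ is a subquotient of $\cla^{K'}$. Consequently $K$ is not concordant to any connected sum of knots with square-free Alexander polynomials. In particular, it is not concordant to any connected sum of genus one knots.
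\end{thm}

\begin{proof}
The only isotropic submodules of $\cla^K$ are $0$ and $\cla^Kp$, and the latter is self-annihilating. By Theorem~\ref{thm:core}(2) we have $\clb_2(K)\ne0$, so $\clb_2(K)\cong\cla^K$. The first statement now follows from Theorem~\ref{thm:core}(1) and (3).

A connected sum of knots with square-free Alexander polynomials has a semisimple rational Alexander module. All its subquotients are semisimple, whereas $\Lambda/(p^2)$ is not. Finally, the Alexander polynomial of a genus one knot is $mt^2-(2m-1)t+m$ for some $m\in\bbz$. This is a unit or has discriminant $1-4m\neq0$, so it is square-free.
\end{proof}

The summands here are allowed to have Alexander polynomial $p$, a case not covered by \cite{kk14} or \cite{kkk21}.

Our second example answers the question from \cite{kk14}, and shows that the roots of unity in Lemma~\ref{lem:resonance} matter. Put $f(t)=t^3-t-1$ and $g(t)=f(-t)$, and let a bar denote the substitution $t\mapsto t^{-1}$. Up to units, $f$, $\bar f$, $g$ and $\bar g$ are the four distinct irreducible polynomials
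\[
t^3-t-1,\qquad t^3+t^2-1,\qquad t^3-t+1,\qquad t^3-t^2+1 .
\]
Since $f(1)=g(1)=-1$, both $f\bar f$ and $g\bar g$ are Alexander polynomials of knots, and they are coprime.

\begin{thm}\label{thm:nonsplit}
Let $K$ and $J$ be any knots with $\Delta_K=f\bar f$ and $\Delta_J=g\bar g$. Then there is no $n\ge1$ for which $K\#J$ has splitting self-annihilating submodules of order $n$, either for $K$ or for $J$.
\end{thm}

\begin{proof}
Splitting of order $n$ includes splitting of order $1$ by definition, so it suffices to show that $(*)$ fails. We have $\cla^K=\Lambda/(f)\oplus\Lambda/(\bar f)$ and $\cla^J=\Lambda/(g)\oplus\Lambda/(\bar g)$. Since $fg$ is coprime to $\bar f\bar g$, the submodules
\[
E=\Lambda/(f)\oplus\Lambda/(g),\qquad E'=\Lambda/(\bar f)\oplus\Lambda/(\bar g)
\]
of $\cla^K\oplus\cla^J$ are complementary and self-annihilating.

Let $\gamma\in D_0\subset\G_1$ be the class of $1/(t+1)$. Then $t^{-1}\gamma t=\gamma^{-1}$ in $\G_1$. So the unit $a=\gamma-\gamma^{-1}$ of $\clr_1$ satisfies $at=-ta$, and therefore $a\,g(t)=f(t)\,a$. Left multiplication by $a$ thus induces an isomorphism $\clr_1/g\clr_1\to\clr_1/f\clr_1$. Let $S\subset E_{(1)}$ be its graph. By Lemma~\ref{lem:linear}(2),
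\[
P=(E'_{(1)}\cap S^\perp)+S
\]
is self-annihilating, and $P\cap E_{(1)}=S$. If $P$ were a direct sum of submodules of $\cla^K_{(1)}$ and $\cla^J_{(1)}$, then $S$ would contain its own projection to $\clr_1/f\clr_1$. This is impossible for the graph of an isomorphism between nonzero modules.
\end{proof}

So \cite[Theorem 1.1]{kk14} does not apply to these pairs in any order $n\ge2$. Their Alexander modules are cyclic, and Theorem~\ref{thm:literal}(1) applies to them in every order.

\begin{thebibliography}{KKK21}

\bibitem[Cha21]{cha21} J.~C.~Cha, \emph{Primary decomposition in the smooth concordance group of topologically slice knots}, Forum Math. Sigma \textbf{9} (2021); arXiv:1910.14629.

\bibitem[CHL11]{chl11} T.~D.~Cochran, S.~Harvey and C.~Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011), 443--508.

\bibitem[COT03]{cot03} T.~D.~Cochran, K.~E.~Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$--signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

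\bibitem[COT04]{cot04} T.~D.~Cochran, K.~E.~Orr and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[Eva73]{eva73} E.~G.~Evans, Jr., \emph{Krull--Schmidt and cancellation over local rings}, Pacific J. Math. \textbf{46} (1973), 115--121.

\bibitem[Gil83]{gil83} P.~M.~Gilmer, \emph{Slice knots in $S^3$}, Quart. J. Math. Oxford (2) \textbf{34} (1983), 305--322.

\bibitem[Kea75]{kea75} C.~Kearton, \emph{Cobordism of knots and Blanchfield duality}, J. London Math. Soc. (2) \textbf{10} (1975), 406--408.

\bibitem[KKK21]{kkk21} M.~H.~Kim, S.-G.~Kim and T.~Kim, \emph{Primary decomposition of knot concordance and von Neumann rho-invariants}, Proc. Amer. Math. Soc. \textbf{149} (2021), 439--447; arXiv:1911.08084.

\bibitem[Kim05]{kim05} S.-G.~Kim, \emph{Polynomial splittings of Casson--Gordon invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 59--78.

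\bibitem[KK08]{kk08} S.-G.~Kim and T.~Kim, \emph{Polynomial splittings of metabelian von Neumann rho-invariants of knots}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4079--4087.

\bibitem[KK14]{kk14} S.-G.~Kim and T.~Kim, \emph{Splittings of von Neumann rho-invariants of knots}, J. London Math. Soc. (2) \textbf{89} (2014), 797--816. Numbering follows arXiv:1304.3011.

\bibitem[Lev69]{lev69} J.~Levine, \emph{Invariants of knot cobordism}, Invent. Math. \textbf{8} (1969), 98--110.

\bibitem[Pow12]{pow12} M.~Powell, \emph{A second order algebraic knot concordance group}, Algebr. Geom. Topol. \textbf{12} (2012), 685--751.

\end{thebibliography}

\end{document}
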